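\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sn}{\operatorname{sn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Orbital stability in the cubic defocusing NLS equation:\\
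the optimal bound for subharmonic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cnoidal waves of the cubic defocusing NLS equation are known to be orbitally
stable in $H^2$ under perturbations whose period is $N$ times that of the wave,
with a constant that degenerates at an unspecified rate as $N\to\infty$.
We find the optimal form of this result on the whole Sobolev scale.
For every $s>-1/2$, the largest $H^s$ distance to the orbit that can be reached
from an initial distance $\delta\le\delta_0$ is comparable to
$\min(N\delta,\sqrt N)$, where neither $\delta_0$ nor the constants depend
on $N$. By a known norm inflation theorem, it is infinite for $s\le-1/2$.
In $L^2$ no smallness is needed, and the wave is stable in the mean,
uniformly in $N$. The proof uses conserved quantities for which the wave is a
global minimizer.
\end{abstract}

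\section{Introduction}

The subject of this paper is the cubic defocusing NLS equation on the line,
\begin{equation}\label{nls}
i\psi_t+\psi_{xx}-|\psi|^2\psi=0,
\end{equation}
and its cnoidal waves $\psi=u_0(x)e^{-it}$. Their profiles are
\begin{equation}\label{cnoidal}
u_0(x)=\sqrt{1-\E}\,\sn(\nu x,k),\qquad
\nu=\sqrt{\frac{1+\E}{2}},\qquad k=\sqrt{\frac{1-\E}{1+\E}},
\end{equation}
where $\E\in(0,1)$ is fixed once and for all. The period of $u_0$ is $2T_0$,
with $T_0=2K(k)/\nu$. A subharmonic perturbation has period $T=2NT_0$ for some
integer $N\ge1$. We equip $H^s_{\rm per}(0,T)$ with the norm
$\|f\|_{H^s}=\|(1-\partial_x^2)^{s/2}f\|_{L^2(0,T)}$ and set
\[
\Orb=\{e^{i\theta}u_0(\cdot+\xi):\theta,\xi\in\R\},\qquad
\dist_s(\psi)=\inf_{u\in\Orb}\|\psi-u\|_{H^s}.
\]
Equation (\ref{nls}) is globally well posed in $H^s_{\rm per}(0,T)$ for
$s\ge0$ \cite{Bour}. Constants denoted by $c$ and $C$, and those hidden in the
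symbol $\simeq$, may depend on $\E$ and $s$ but \emph{never on $N$}.

Gallay and Haragus \cite{GH} proved orbital stability in $H^1$ for perturbations
with the same periodicity properties as the wave. For subharmonic perturbations
the energy is no longer sufficient. Bottman, Deconinck and Nivala \cite{BDN}
added a higher conserved quantity. Gallay and Pelinovsky \cite[Theorem 1.8]{GP}
gave a direct proof that, for each $N$,
\begin{equation}\label{GPbound}
\sup_{t\in\R}\dist_2(\psi(\cdot,t))\le\mathcal C(N)\dist_2(\psi_0)
\end{equation}
when the right-hand side is small. They point out that their constant
$\mathcal C(N)$ tends to infinity with $N$.
For fixed $N$, qualitative stability in $H^s$ with integer $s\ge0$ can also be
read off the Birkhoff coordinates of Gr\'ebert and Kappeler \cite{GK}, without
information on the dependence upon $N$. Recently, Bukieda and de Rijk \cite{BR}
proved that KdV cnoidal waves are stable, up to a modulation in space, under
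small perturbations in $H^2(\R)$. At low regularity, conserved quantities that
control the $H^s$ norms for $s>-1/2$ were constructed by Koch and Tataru
\cite{KT} and by Killip, Vi\c san and Zhang \cite{KVZ}. Stability in the same
range is known for multisolitons of the focusing equation \cite{KT2}.

We determine the true dependence on $N$ in (\ref{GPbound}), the size of the
perturbations for which such a bound holds, and the exact range of Sobolev
exponents. The growth in $N$ is caused by slow variations of the phase and of
the position of the wave. These are hardly seen by the local distances
\[
d_{j,s}(\psi)=\inf_{u\in\Orb}\|\psi-u\|_{H^s(I_j)},\qquad
\D_s(\psi)=\Bigl(\sum_{j=1}^{2N}d_{j,s}(\psi)^2\Bigr)^{1/2},
\]
where $I_j=((j-1)T_0,(j+1)T_0)$. We begin with a variational characterization
of the wave which is global and uniform in $N$.

\begin{proposition}\label{prop-L2}
For each $N$ there is a functional $\Lambda$ on $L^2_{\rm per}(0,T)$, conserved
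by (\ref{nls}), such that
\[
c\,\D_0(\psi)^2\le\Lambda(\psi)\le C\dist_0(\psi)^2
\qquad\text{for all }\psi\in L^2_{\rm per}(0,T).
\]
In particular, every solution satisfies
$\D_0(\psi(\cdot,t))\le C\dist_0(\psi_0)$ for all $t\in\R$.
\end{proposition}

\begin{remark}
Since there is no smallness assumption, the estimate can be divided by $N$.
Suppose that $T^{-1}\int_0^T|\psi_0-u_0|^2\dd x\le\delta^2$, which holds for
instance if $|\psi_0-u_0|\le\delta$ pointwise. Then, at every time, the
proportion of cells $I_j$ on which $\psi$ is at $L^2$ distance more than
$\epsilon$ from $\Orb$ is at most $C\delta^2/\epsilon^2$, however large $N$ is.
\end{remark}

For small perturbations, the same bound holds down to the scaling exponent.

\begin{proposition}\label{prop-neg}
Let $-1/2<s<0$. There is $\delta_0>0$, independent of $N$, such that if
$\psi_0\in L^2_{\rm per}(0,T)$ and $\dist_s(\psi_0)\le\delta_0$, then
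$\D_s(\psi(\cdot,t))\le C\dist_s(\psi_0)$ for all $t\in\R$.
\end{proposition}

To state the main result, we introduce the optimal modulus of stability
\[
\Phi_s(N,\delta)=\sup\Bigl\{\dist_s(\psi(\cdot,t)):\ t\in\R,\
\psi_0\in H^{\max(s,0)}_{\rm per}(0,T),\ \dist_s(\psi_0)\le\delta\Bigr\}.
\]

\begin{theorem}\label{main}
Let $s>-1/2$. There are $\delta_0,c,C>0$ such that
\begin{equation}\label{law}
c\min\bigl(N\delta,\sqrt N\bigr)\le\Phi_s(N,\delta)\le
C\min\bigl(N\delta,\sqrt N\bigr)
\end{equation}
for all $N\ge1$ and $0<\delta\le\delta_0$. For $s=0$ one has
$\Phi_0(N,\delta)\simeq\delta+\min(N\delta,\sqrt N)$ for all $N\ge1$ and all
$\delta>0$.
\end{theorem}

\begin{remark}
Thus the best constant in (\ref{GPbound}) is of order $N$, and the same is true
in every $H^s$ with $s>-1/2$. The set $\Orb$ has diameter of order $\sqrt N$,
so $\delta\simeq N^{-1/2}$ is the exact threshold at which the coherence of the
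wave over the whole period can be lost.
\end{remark}

\begin{remark}
The range of $s$ cannot be extended. For $s\le-1/2$, Oh \cite{Oh} proved that
every $H^s$ neighborhood of any given periodic datum contains smooth data whose
solutions become arbitrarily large in $H^s$. Hence $\Phi_s(N,\delta)=\infty$
for all $N$ and $\delta$. For $-1/2<s<0$, our results are bounds on $L^2$
solutions that involve only $H^s$ norms, and we do not construct a flow in
$H^s$. We do not treat the complex-valued profiles of \cite{BDN}.
\end{remark}

Our conserved quantities come from sum rules with a positive weight, in the
spirit of Killip and Simon \cite{KS} and, for periodic backgrounds, of Damanik,
Killip and Simon \cite{DKS}. Weyl functions were recently used by Klaus
\cite{Klaus} to build positive conserved densities for non-decaying solutions
of (\ref{nls}). Integrating over a spectral parameter to produce Sobolev norms
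is an idea of \cite{KT,KVZ}. We obtain coercivity without studying the spectrum
of a second variation. Instead, we use the classical Glaeser inequality
$|\nabla Z|^2\le CZ$ for nonnegative functions with bounded second derivatives.
Our functionals remain nonnegative on a larger class of first-order systems,
and their gradients in that class measure the distance to the orbit.

Section~\ref{sec:weyl} collects estimates on the Lax operator, and
Section~\ref{sec:positive} introduces the conserved quantities.
Propositions~\ref{prop-L2} and \ref{prop-neg} are proved in
Sections~\ref{sec:L2} and \ref{sec:neg}. The upper and lower bounds of
Theorem~\ref{main} are obtained in Sections~\ref{sec:upper} and
\ref{sec:lower}. The explicit computations for the cnoidal wave are in
Appendix~\ref{app}.

\section{Weyl functions of the Lax operator}\label{sec:weyl}

From now on we work with $q=\psi/\sqrt2$, and $\Orb$ denotes the orbit of
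$p=u_0/\sqrt2$. All potentials $q$ belong to $L^2_{\rm per}(0,T)$. We write
$\langle f,g\rangle=\Re\int_0^Tf\bar g\dd x$ and
$\|q\|_{H^s_{\rm ul}}=\max_j\|q\|_{H^s(I_j)}$, and we recall that
$\|f\|_{H^s}^2\simeq\sum_j\|f\|_{H^s(I_j)}^2$ for $|s|\le1$.
The orbit is a compact smooth manifold of real analytic functions, so
restriction to an interval embeds it. Hence
\begin{equation}\label{orbitnorms}
\|u-\tilde u\|_{C^1(\R)}\le C\|u-\tilde u\|_{H^{-1}(I)}
\qquad\text{for }u,\tilde u\in\Orb\text{ and }|I|=T_0.
\end{equation}

The Lax eigenvalue problem is
\begin{equation}\label{ZS}
f'=\U(z,\Re q,\Im q)f,\qquad
\U(v_0,v_1,v_2)=\begin{pmatrix}-iv_0&v_1+iv_2\\ v_1-iv_2&iv_0\end{pmatrix}.
\end{equation}
For $z$ in the upper half-plane $\C_+$, it has a solution $f^\pm$ decaying at
$\pm\infty$, unique up to a factor. The Weyl functions $m_+=f_1^+/f_2^+$ and
$m_-=f_2^-/f_1^-$ are the unique $T$-periodic solutions, with values in the unit
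disc, of
\begin{equation}\label{riccati}
m_+'=-2izm_++q-\bar qm_+^2,\qquad m_-'=2izm_-+\bar q-qm_-^2.
\end{equation}
The Floquet multiplier of $f^\pm$ is $e^{\pm i\Theta}$, where
$\Theta(z)=Tz-i\int_0^T\bar qm_+\dd x$ is the quasimomentum. We use the following
classical facts, see \cite{GK,KK,Molnar}.
\begin{itemize}
\item[(F1)] $\Theta$ is holomorphic in $\C_+$ and continuous up to $\R$, and
$\Theta-Tz$ is bounded. On $\R$, the function $\Im\Theta$ is nonnegative and
$\Re\Theta$ is nondecreasing.
\item[(F2)] $\Theta$ is conserved by (\ref{nls}), and its values at different
points Poisson commute.
\item[(F3)] The moments $H_n=\frac1\pi\int_\R\lambda^{2n}\Im\Theta\dd\lambda$ are
the polynomial conserved quantities. One has $H_0=\frac12\|q\|_{L^2}^2$.
For smooth $q$, the moment $H_n$ is the integral over a period of a polynomial in
$q,\bar q$ and their derivatives of order at most $n$, in which a monomial with
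$d\ge2$ factors carries $2n+2-d$ derivatives.
\end{itemize}
The entries of the diagonal Green's function are
\[
g=\frac{1+m_+m_-}{1-m_+m_-},\qquad g_\pm=\frac{2m_\pm}{1-m_+m_-}.
\]
They satisfy $g^2-g_+g_-=1$ and the linear system
\begin{equation}\label{gsystem}
g'=\bar qg_++qg_-,\qquad g_+'=-2izg_++2qg,\qquad g_-'=2izg_-+2\bar qg.
\end{equation}
We also put $\bg=\bigl(g,\frac i2(g_--g_+),-\frac12(g_-+g_+)\bigr)$ and
$\be=(1,0,0)$.

We need to perturb (\ref{ZS}) within a larger class of systems. A perturbation
$\bv=\bv^0+z\bv^1$ is called \emph{admissible} if $\bv^0\in L^2_{\rm per}$ and
$\bv^1\in H^1_{\rm per}$ take values in $\R^3$, and $|\bv^1|\le1/4$. The
perturbed system has the matrix $U=\U((z,\Re q,\Im q)+\bv)$. A periodic
$SU(1,1)$ gauge transformation makes the coefficient of $z$ a positive multiple
of $\U(\be)$. After a change of variable, a diagonal gauge transformation and a
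real shift of $z$, the system has again the form (\ref{ZS}), with period
\begin{equation}\label{length}
\ell=\int_0^T\sqrt{\det\U(\be+\bv^1)}\dd x
=T+\int_0^T\be\cdot\bv^1\dd x+O(\|\bv^1\|_{L^2}^2).
\end{equation}
Its Weyl functions $m^\bv_\pm$ therefore take values in the disc, and
$\Theta^\bv=-i\int_0^T(U_{21}m_+^\bv+U_{22})\dd x$ satisfies (F1) with $\ell$ in
place of $T$.

Given $\kappa_0\ge1$ and $\vartheta>0$, we say that $q$ has property (B) if
\[
|m_\pm(x,i\kappa)|\le1-\vartheta\qquad\text{for all }x\in\R\text{ and }
\kappa\ge\kappa_0.
\]
Constants may then depend on $\kappa_0$ and $\vartheta$.

\begin{lemma}\label{lem-taylor}
If $q$ has property (B) and $\bv$ is admissible, then at $z=i\kappa$ with
$\kappa\ge\kappa_0$,
\begin{gather}
|m^\bv_\pm(x)-m_\pm(x)|\le C\int_0^\infty e^{-\vartheta\kappa y}
|\bv(x\pm y)|\dd y,\label{pointwise}\\
\Bigl|\Theta^\bv-\Theta-\int_0^T\bg\cdot\bv\dd x\Bigr|\le\frac C\kappa
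\|\bv\|_{L^2}^2.\label{taylor}
\end{gather}
\end{lemma}

\begin{proof}
Write $m=m_+$, $\tilde m=m_+^\bv$ and $\rho=|\tilde m-m|/|1-\tilde m\bar m|$.
The function $\tilde m$ solves the first equation in (\ref{riccati}) up to a term
$O(|\bv|)$. The vector field $q-\bar qm^2$ generates automorphisms of the disc,
which preserve $\rho$. Thus
\[
\rho'\ge2\kappa\rho\,\Re\frac{1+\tilde m\bar m}{1-\tilde m\bar m}-C|\bv|
\ge\vartheta\kappa\rho-C|\bv|.
\]
Since $\rho$ is bounded, (\ref{pointwise}) follows for $m_+$. The case of $m_-$
is symmetric.

Next, integrate over a period the logarithmic derivative of the Wronskian of
$f^-$ and of the perturbed solution decaying at $+\infty$. This gives
\[
\Theta^\bv-\Theta=-i\int_0^T
\frac{\det\bigl[(1,m_-)^\top,\ \U(\bv)(\tilde m,1)^\top\bigr]}{1-\tilde mm_-}\dd x.
\]
If $\tilde m$ is replaced by $m$, the right-hand side becomes
$\int\bg\cdot\bv\dd x$, with an error at most $C\int|\bv||\tilde m-m|\dd x$.
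We conclude by (\ref{pointwise}) and Young's inequality.
\end{proof}

We shall mostly use the real conserved quantities
\[
Y_\kappa(q)=\kappa\bigl(\Im\Theta(i\kappa)-\kappa T\bigr)
=-\kappa\Re\int_0^T\bar qm_+(x,i\kappa)\dd x,\qquad
Y_\infty(q)=\tfrac12\|q\|_{L^2}^2.
\]
Their $L^2$ gradients are $\Gamma_\kappa[q]=\frac\kappa2(\bar g_--g_+)(\cdot,i\kappa)$
and $\Gamma_\infty[q]=q$. If $q$ has property (B), then (\ref{taylor}) gives
\begin{equation}\label{Ytaylor}
|Y_\kappa(q+v)-Y_\kappa(q)-\langle\Gamma_\kappa[q],v\rangle|\le C\|v\|_{L^2}^2
\end{equation}
for all $v\in L^2_{\rm per}$ and $\kappa_0\le\kappa\le\infty$. If both $q$ and
$\tilde q$ have property (B), then (\ref{pointwise}) gives
\begin{equation}\label{locality}
|\Gamma_\kappa[q]-\Gamma_\kappa[\tilde q]|(x)\le C\kappa\int_\R
e^{-\vartheta\kappa|y|}|q-\tilde q|(x+y)\dd y.
\end{equation}

\begin{lemma}\label{lem-large}
(i) If $\|q\|_{L^2_{\rm ul}}\le M$, then (B) holds for any $\kappa_0\ge1$, with
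$\vartheta$ depending only on $M$.

(ii) If $q=\tilde q$ on $(x,x+L)$ and $\kappa\ge1$, then
$|m_+[q]-m_+[\tilde q]|(x,i\kappa)\le Ce^{-L}$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
For $f=f^+$ we have $|f_2(x)|^2-|f_1(x)|^2=2\kappa\int_x^\infty|f|^2\dd y$. By
Gronwall's lemma, $|f|\ge c|f(x)|$ on $[x,x+1/\kappa]$. This proves (i) for
$m_+$, and $m_-$ is symmetric.

For (ii), call the two Weyl functions $m$ and $\tilde m$, and put
$\sigma=|m-\tilde m|(1-|m|^2)^{-1/2}(1-|\tilde m|^2)^{-1/2}$. This quantity is
invariant under automorphisms of the disc. On $(x,x+L)$ we therefore have
\[
\sigma'=\frac{2\kappa\sigma(1-|m\tilde m|^2)}{(1-|m|^2)(1-|\tilde m|^2)}
\ge\kappa\sigma\max(2,\sigma).
\]
If $L\ge1$, this yields $\sigma(x+L-1)\le1$ and then $\sigma(x)\le e^{-2(L-1)}$.
The case $L<1$ is trivial.
\end{proof}

The last lemma of this section is a uniformly local version of estimates in
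\cite{KT,KVZ}. We write $L_\kappa=4\kappa^2(4\kappa^2-\partial_x^2)^{-1}$.

\begin{lemma}\label{lem-Hs}
Let $-1/2<s\le0$ and $M>0$. There is $\kappa_1=\kappa_1(s,M)$ with the following
properties. If $\kappa\ge\kappa_1$ and $q,\tilde q$ have $H^s_{\rm ul}$ norm at
most $M$, then $|m_\pm(\cdot,i\kappa)|\le1/2$ and
$\|m_\pm(\cdot,i\kappa)\|_{H^{s+1}_{\rm ul}}\le C_\kappa$. Moreover, with
$w=q-\tilde q$,
\begin{gather}
\|\Gamma_\kappa[q]-\Gamma_\kappa[\tilde q]-L_\kappa w\|_{L^2}
\le C\kappa^{-3s-1}\|w\|_{H^s},\label{Hs1}\\
\bigl|Y_\kappa(q)-Y_\kappa(\tilde q)-\langle\Gamma_\kappa[\tilde q],w\rangle
-\tfrac12\langle L_\kappa w,w\rangle\bigr|\le C\kappa^{-4s-1}\|w\|_{H^s}^2.
\label{Hs2}
\end{gather}
\end{lemma}

\begin{proof}
The scaling $q\mapsto\kappa^{-1}q(\cdot/\kappa)$ reduces the spectral parameter to
$z=i$. It multiplies the $H^s$ and $H^s_{\rm ul}$ norms by at most $C\varepsilon$,
where $\varepsilon=\kappa^{-s-1/2}$. In the new variable, (\ref{riccati}) reads
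\[
m_+=-(2-\partial_x)^{-1}(q-\bar qm_+^2),\qquad
m_-=(2+\partial_x)^{-1}(\bar q-qm_-^2).
\]
Since $s>-1/2$, the space $H^{s+1}$ on a bounded interval is an algebra of
bounded functions, and it acts on $H^s$ by multiplication. For small
$\varepsilon$, the two equations are therefore solved by contraction in a ball of
radius $C\varepsilon$ in $H^{s+1}_{\rm ul}$. By uniqueness, the fixed points are
the Weyl functions.

The linear part of $\Gamma_1$ is $L_1$, and all other terms are at least cubic.
In a difference of two such terms, we estimate the factor containing the
difference in the global norm and the other factors in the uniformly local norms.
In the new variable, $R=\Gamma_1[q]-\Gamma_1[\tilde q]-L_1w$ thus satisfies
$\|R\|_{H^{s+1}}\le C\varepsilon^2\|w\|_{H^s}$. This bounds $\|R\|_{L^2}$ and,
because $s+1\ge-s$, also $\langle R,w\rangle$. Undoing the scaling multiplies
these two quantities by $\kappa^{1/2}$ and $\kappa$, respectively. The first
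bound is (\ref{Hs1}). The second one, integrated along the segment from
$\tilde q$ to $q$, is (\ref{Hs2}).
\end{proof}

\section{Nonnegative conserved quantities}\label{sec:positive}

We now construct functionals that vanish on $\Orb$ and are nonnegative for all
potentials. Let
\[
P(z)=z^4-\tfrac12z^2+\tfrac1{16}\E^2=(z^2-\lambda_-^2)(z^2-\lambda_+^2),
\qquad0<\lambda_-<\lambda_+.
\]
We set $J=(\lambda_-,\lambda_+)$, $G=J\cup(-J)$ and $\Sigma=\R\setminus G$.
The branch $\sqrt P\sim z^2$ is holomorphic outside $\overline G$, and boundary
values are taken from $\C_+$. It is negative on $(-\lambda_-,\lambda_-)$, positive
for $|\lambda|>\lambda_+$, and imaginary on $G$. As shown in Appendix~\ref{app},
for potentials in $\Orb$,
\begin{equation}\label{spectrum}
\Im\Theta=0\ \text{ on }\Sigma,\qquad
\Re\Theta\text{ is constant on }J\text{ and on }-J.
\end{equation}

Let $r$ be a real rational function with simple nonreal poles. We call $r$
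\emph{balanced} if $\int_{\pm J}r\sqrt{|P|}\dd\lambda=0$ for both signs. In that
case we put $\Omega=r\sqrt P$. On each component of $G$, we let $F$ be the
primitive of $-\Im\Omega$ that vanishes at both endpoints. We define
\begin{equation}\label{Zdef}
Z_r=\frac1\pi\int_\R\Im(\Omega\Theta)\dd\lambda
=\frac1\pi\int_\Sigma\Omega\Im\Theta\dd\lambda+\frac1\pi\int_GF\dd(\Re\Theta),
\end{equation}
where the second equality is an integration by parts. By (\ref{spectrum}), $Z_r$
vanishes on $\Orb$. If $r=O(z^{-4})$, the definition applies to every admissible
perturbation, and the residue theorem together with (F1) gives
\begin{equation}\label{residues}
Z_r=2\Re\sum_{\zeta\in\C_+}\Theta(\zeta)\operatorname{res}_\zeta\Omega
-\ell\lim_{z\to\infty}z^2\Omega(z).
\end{equation}

Fix $\kappa_0\ge1$, and let $D_n=\prod_{l=1}^n(z^2+l^2\kappa_0^2)$. We use three
kinds of even weights $h$:
\begin{equation}\label{weights}
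h_\kappa=\frac{\kappa^2}{z^2+\kappa^2},\qquad
h_{\kappa,n}=\prod_{l=1}^n\frac{z^2}{z^2+l^2\kappa^2},\qquad z^{2n}.
\end{equation}
Here $\kappa\ge3\kappa_0$, and we include $h_\infty=1$. For each weight there is
a unique $\lambda_h\in J$ such that $r=h\,(z^2-\lambda_h^2)/D_2$ is balanced:
$\lambda_h^2$ is the mean of $\lambda^2$ on $J$ with respect to
$h\sqrt{|P|}/D_2$. We write $Z[h]=Z_r$.

For fixed $n$, the functions $h/h(\lambda_+)$ are bounded above and below on $J$,
uniformly in $\kappa$. Hence $\lambda_h$ stays away from $\lambda_\pm$. Clearly
$\Omega\ge0$ on $\Sigma$. To the right of the left endpoint of each gap,
$\Im\Omega$ is negative, and it changes sign exactly once in the gap. Thus $F>0$
on $G$, and uniformly in $\kappa$,
\begin{equation}\label{positive}
Z[h]\simeq\int_\Sigma\frac{h\sqrt{|P|}}{1+\lambda^2}\Im\Theta\dd\lambda
+h(\lambda_+)\int_G\dist(\lambda,\Sigma)^{3/2}\dd(\Re\Theta)\ \ge\ 0.
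\end{equation}
We abbreviate $Z_\kappa=Z[h_\kappa]$ and $Z_*=Z_{3\kappa_0}$. By (\ref{positive}),
\begin{equation}\label{compare}
Z_*\le CZ_\kappa,\qquad Z[h_{\kappa,n}]\le C\kappa^{-2n}Z[z^{2n}].
\end{equation}

To evaluate $Z[h]$, split $\Omega$ into its polynomial part at infinity and a
remainder of order $z^{-2}$. Apply (F3) to the first part and the residue theorem
to the second, and subtract the same identity for $p$. If $h$ is bounded, we obtain
\begin{equation}\label{explicit}
Z[h](q)=\sum_\mu\beta_\mu\bigl(Y_\mu(q)-Y_\mu(p)\bigr),\qquad
\beta_\mu=\lim_{z\to i\mu}\Bigl(1+\frac{z^2}{\mu^2}\Bigr)\Omega(z),\quad
\beta_\infty=\Omega(\infty).
\end{equation}
The sum runs over $\mu=\infty$ and the poles $i\mu$ of $\Omega$ in $\C_+$. The
coefficients are real and bounded uniformly in $\kappa$. For $h=h_\kappa$, only
$\mu=\kappa_0,2\kappa_0,\kappa$ contribute, and $\beta_\kappa\simeq1$. For
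$h=z^{2n}$ and smooth $q$, the quantity $Z[h](q)$ is a linear combination of the
increments of $Y_{\kappa_0}$, $Y_{2\kappa_0}$ and $H_0,\dots,H_n$.

\begin{lemma}\label{lem-glaeser}
Let $h$ be $h_\kappa$ or $h_{\kappa,n}$, and let
$X=\sum_\mu\beta_\mu\Gamma_\mu$ be the gradient of $Z=Z[h]$. If $q$ has property
(B), then for all $v\in L^2_{\rm per}$, uniformly in $\kappa$,
\[
\|X[q]\|_{L^2}^2\le CZ(q),\qquad Z(q+v)\le2Z(q)+C\|v\|_{L^2}^2.
\]
In particular, $X$ vanishes on $\Orb$.
\end{lemma}

\begin{proof}
By (\ref{Ytaylor}) and (\ref{positive}),
$0\le Z(q+v)\le Z(q)+\langle X[q],v\rangle+C\|v\|_{L^2}^2$. The choice
$v=-X[q]/(2C)$ gives the first inequality, and the second one follows from it.
\end{proof}

\section{Coercivity for perturbations of arbitrary size}\label{sec:L2}

The goal here is Proposition~\ref{prop-L2}. The two preparatory lemmas also serve
in negative regularity.

Consider the four nodes $z_l=il\kappa_0$, $1\le l\le4$. Let $\bA(x)\in\C^{12}$ be
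the vector of the values of $\sqrt P\,(g,g_+,g_-)(x,\cdot)$ at these nodes. By
Appendix~\ref{app}, for a potential in $\Orb$ these are the values of polynomials
\begin{equation}\label{polys}
A=z^2+\alpha_1z+\alpha_0,\qquad A_+=-iaz+\tfrac12b,\qquad
A_-=i\bar az+\tfrac12\bar b,
\end{equation}
where $\alpha_0,\alpha_1\in\R$, $a,b\in\C$, and $A^2-A_+A_-=P$. Let
$\M\subset\C^{12}$ be the set of nodal values of all triples (\ref{polys})
satisfying this identity. We put $e(x)=\dist(\bA(x),\M)$.

\begin{lemma}\label{lem-algebraic}
If $q$ has property (B), then $\|e\|_{L^2}^2\le CZ_*(q)$.
\end{lemma}

\begin{proof}
Let $V_n$ be the space of functions $Q/D_4$, where $Q$ is a real polynomial of
degree at most $n$. Let $W\subset V_4$ be the subspace of balanced functions, so
that $\dim W\ge3$. We claim that
\begin{equation}\label{span}
W+zW=V_5.
\end{equation}
Indeed, if $r$ and $zr$ both belong to $W$, then $r\in V_3$. Its numerator is
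orthogonal to $1$ and $\lambda$ on each gap, so it has at least four zeros, and
$r=0$. Thus $W\cap zW=\{0\}$, and (\ref{span}) follows because $\dim V_5=6$.

For a function $f$ on the nodes, write
$(r,f)=2\Re\sum_lf(z_l)\operatorname{res}_{z_l}r$. If $f$ is a real polynomial
and $rf=O(1/z)$, then $(r,f)=\lim_{z\to\infty}zrf$. Put
$\mathbf f=\sqrt P\,\bg-z^2\be$. For $r\in W$ and admissible $\bv$, formulas
(\ref{length}), (\ref{taylor}) and (\ref{residues}) give
\begin{equation}\label{Zvariation}
Z_r^\bv=Z_r+\int_0^T\bigl[(r,\mathbf f)\cdot\bv^0+(zr,\mathbf f)\cdot\bv^1\bigr]\dd x
+O\bigl(\|\bv^0\|_{L^2}^2+\|\bv^1\|_{L^2}^2\bigr).
\end{equation}
The function $r_*$ that defines $Z_*$ belongs to $W$. For any fixed $r\in W$ we
have $|\Omega|\le C\Omega_*$ on $\Sigma$ and $|F|\le CF_*$ on $G$. Therefore
$|Z_r^\bv|\le CZ_*^\bv$ for all admissible $\bv$, and we can choose a basis of
$W$ whose elements satisfy $0\le Z_r^\bv\le CZ_*^\bv$.

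For $r$ in this basis, take $\bv^0=-t(r,\mathbf f)$ and $\bv^1=-t(zr,\mathbf f)$.
The function $\mathbf f$ belongs to $H^1_{\rm per}$ and is bounded by a constant,
thanks to (B). So this choice is admissible for small $t>0$ independent of $N$.
Since $Z_r^\bv\ge0$, it follows from (\ref{Zvariation}) that
\[
\|(r,\mathbf f)\|_{L^2}^2+\|(zr,\mathbf f)\|_{L^2}^2\le CZ_*.
\]
Let $\tilde e(x)$ be the maximum of $|(r,\mathbf f(x))|$ over a basis of $V_5$.
By (\ref{span}), $\|\tilde e\|_{L^2}^2\le CZ_*$.

The pairing between $V_7$ and $\C^4$ is nondegenerate. The annihilator of $V_5$
is thus two-dimensional, and consists of the nodal values of real polynomials of
degree at most one. Each component of $\mathbf f(x)$ is within $C\tilde e(x)$ of
such a polynomial. In other words, $\bA(x)$ is within $C\tilde e(x)$ of the nodal
values of a triple (\ref{polys}) with bounded coefficients.

Because $g^2-g_+g_-=1$, the real cubic polynomial $A^2-A_+A_--P$ is
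$O(\tilde e(x))$ at the nodes, and so are its coefficients. By
Appendix~\ref{app}, zero is a regular value of the map from
$(\alpha_0,\alpha_1,a,b)$ to these coefficients. We conclude that
$e(x)\le C\tilde e(x)$.
\end{proof}

Next we use the differential equation for $\bA$ to pass from points of $\M$ to
waves in $\Orb$.

\begin{lemma}\label{lem-low}
Let $-1/2<s\le0$ and $\|q\|_{H^s_{\rm ul}}\le M$. If $s<0$, assume that
$\kappa_0\ge\kappa_1(s,M)$. Set
\[
e_j=\|e\|_{L^2(I_j)},\qquad \eta_j=e_j+d_{j,s}(q)\,e_j^{\,\omega},\qquad
\omega=\frac{2s+1}{s+1}.
\]
Then for each $j$ there is $p_j\in\Orb$ such that
\begin{equation}\label{low}
\|\bA[q]-\bA[p_j]\|_{L^2(I_j)}+\|q-p_j\|_{H^{-1}(I_j)}\le C\eta_j.
\end{equation}
\end{lemma}

\begin{proof}
Property (B) holds by Lemma~\ref{lem-large} or Lemma~\ref{lem-Hs}. The left-hand
side of (\ref{low}) is therefore bounded, and we may assume that $\eta_j$ is small.

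Denote by $\mathcal N$ any expression $R_0+qR_1+\bar qR_2$, where the $R_i$ are
polynomials in $\bA,\overline\bA$ that vanish on $\M$. Then
$\|R_i\|_{L^2(I_j)}\le Ce_j$. If $s<0$, the $R_i$ are bounded in $H^{s+1}(I_j)$,
so by interpolation $\|R_i\|_{H^{-s}(I_j)}\le Ce_j^\omega$. For $s=0$ this is
trivial. Multiplication by the indicator function of an interval is bounded on
$H^{-s}$. Writing $q=u+(q-u)$, with $u\in\Orb$ realizing $d_{j,s}$, we find
\begin{equation}\label{Nbound}
\Bigl|\int_I\mathcal N\dd x\Bigr|\le C\eta_j\qquad\text{for every interval }
I\subset I_j.
\end{equation}

Let $[f]_n$ be the divided difference of $f$ at $z_1,\dots,z_{n+1}$. The second
divided difference of the equation for $g_+$ in (\ref{gsystem}) is
\[
[\sqrt Pg_+]_2'=-2iz_3[\sqrt Pg_+]_2-2i[\sqrt Pg_+]_1+2q[\sqrt Pg]_2.
\]
Put $a(\bA)=i[\sqrt Pg_+]_1$ and $R(\bA)=\frac12[\sqrt Pg_+]_2$. On $\M$, the
function $a(\bA)$ is the coefficient $a$ in (\ref{polys}), while $R=0$ and
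$[\sqrt Pg]_2=1$. Hence
\begin{equation}\label{qformula}
q=a(\bA)+R(\bA)'+\mathcal N.
\end{equation}

Write (\ref{gsystem}) as $\bA'=(B_0+B_1(q))\bA$, where $B_1$ is real-linear in
$q$. Define the vector field $V(\bA)=(B_0+B_1(a(\bA)))\bA$. By (\ref{qformula}),
the function $\tilde\bA=\bA-B_1(R)\bA$ satisfies
\[
\tilde\bA'=V(\tilde\bA)+\mathcal N,\qquad|\tilde\bA-\bA|\le Ce.
\]
Choose $x_j\in I_j$ with $e(x_j)\le Ce_j$. Let $\bA^*$ be the trajectory of $V$
that passes, at $x=x_j$, through a point of $\M$ nearest to $\bA(x_j)$. Since
$\tilde\bA$ is bounded and $\eta_j$ is small, (\ref{Nbound}) and Gronwall's lemma
show that $\bA^*$ exists on all of $I_j$, and that
$|\tilde\bA-\bA^*|\le C\eta_j$ there.

By Appendix~\ref{app}, a trajectory of $V$ on $\M$ either equals $\bA[p_j]$ for
some $p_j\in\Orb$, or blows up within distance $T_0$ in both directions. The
second case is excluded because $|I_j|=2T_0$. This proves the estimate on $\bA$.
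Finally, (\ref{qformula}) gives $q-p_j=a(\bA-\bA[p_j])+R'+\mathcal N$, which is
$O(\eta_j)$ in $H^{-1}(I_j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-L2}]
Take $\kappa_0=1$ and $\Lambda=Z_\infty$. By (\ref{explicit}),
\[
\Lambda(q)=\tfrac12\|q\|_{L^2}^2+\beta_1Y_1(q)+\beta_2Y_2(q)+{\rm const},
\]
with coefficients independent of $N$. This functional is conserved by (F2). The
upper bound is Lemma~\ref{lem-glaeser} applied at a point of $\Orb$.

For the lower bound, suppose first that $\|q\|_{L^2_{\rm ul}}\le M$. In
Lemma~\ref{lem-low} we then have $\eta_j\le Ce_j$. The gradient $X[q]$ of
$\Lambda$ is the sum of $q$ and a real-linear function of $\bA$, and $X[p_j]=0$.
Therefore
\[
\|q-p_j\|_{L^2(I_j)}\le\|X[q]\|_{L^2(I_j)}+Ce_j.
\]
Lemmas~\ref{lem-glaeser} and \ref{lem-algebraic}, together with (\ref{compare}),
now give
\begin{equation}\label{boundedcase}
\D_0(q)^2\le C_M\Lambda(q).
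\end{equation}

For a general $q$, we remove the large cells. Let $S$ be the union of the
intervals $[jT_0,(j+1)T_0)$ on which $\int|q|^2>M^2$, and let $n_S$ be their number
in one period. Put $\tilde q=0$ on $S$ and $\tilde q=q$ elsewhere. By
Lemma~\ref{lem-large}(ii), $|m_+[q]-m_+[\tilde q]|\le Ce^{-\dist(x,S)}$. For
$\mu=1,2$, it follows that
\[
|Y_\mu(q)-Y_\mu(\tilde q)|\le C\|q-\tilde q\|_{L^1}+CMn_S
\le\frac CM\|q-\tilde q\|_{L^2}^2,
\]
where $C$ does not depend on $M$. We fix $M$ so large that
$\Lambda(q)\ge\Lambda(\tilde q)+\frac14\|q-\tilde q\|_{L^2}^2$. Since
$\D_0(q)\le\D_0(\tilde q)+C\|q-\tilde q\|_{L^2}$, the conclusion follows from
(\ref{boundedcase}) applied to $\tilde q$.
\end{proof}

\section{Coercivity in negative Sobolev spaces}\label{sec:neg}

We turn to Proposition~\ref{prop-neg}, and fix $-1/2<s<0$.

Let $\chi_j=\chi(\cdot-jT_0)$ be a smooth nonnegative partition of unity
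subordinate to the intervals $I_j$. Choose $M$ so that $\|q\|_{H^s_{\rm ul}}\le M$
whenever $\D_s(q)\le1$, and also whenever $q=\sum_j\chi_jp_j$ with $p_j\in\Orb$.
Take $\kappa_0\ge\kappa_1(s,M)$, and consider the conserved quantity
\[
\Lambda_s(q)=\int_{3\kappa_0}^\infty\kappa^{2s-1}Z_\kappa(q)\dd\kappa.
\]
By (\ref{compare}), $Z_*\le C\Lambda_s$.

\begin{lemma}\label{lem-neg}
There is $\delta_1>0$ such that the following holds whenever $\D_s(q)\le1$.
One has $\Lambda_s(q)\le C\dist_s(q)^2$. If $\Lambda_s(q)\le\delta_1$, then
$\D_s(q)^2\le C\Lambda_s(q)$.
\end{lemma}

\begin{proof}
Let $q=u+w$ with $u\in\Orb$. Both $Z_\kappa$ and its gradient $X_\kappa$ vanish
at $u$. By (\ref{explicit}) and (\ref{Hs2}),
\[
Z_\kappa(q)\le C\langle L_\kappa w,w\rangle+C(1+\kappa^{-4s-1})\|w\|_{H^s}^2.
\]
We multiply by $\kappa^{2s-1}$ and integrate. The first term contributes at most
$C\|w\|_{H^s}^2$. So does the second, because $-1/2<s<0$. This proves the upper
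bound.

For the lower bound, take the waves $p_j$ of Lemma~\ref{lem-low}, with
$p_{j+2N}=p_j$, and set
\[
\tilde p=\sum_j\chi_jp_j,\qquad w=q-\tilde p,\qquad\eta^2=\sum_{j=1}^{2N}\eta_j^2.
\]
By (\ref{orbitnorms}) and (\ref{low}),
$\|p_j-p_{j+1}\|_{C^1}\le C(\eta_j+\eta_{j+1})$. Consequently,
\begin{equation}\label{patch}
\|w\|_{H^{-1}}\le C\eta,\qquad\D_s(q)\le C(\|w\|_{H^s}+\eta).
\end{equation}
Since $X_\kappa[p_j]=0$, estimate (\ref{locality}) gives
$|X_\kappa[\tilde p]|\le C\sum_{l\in\Z}e^{-c|l-j|}\eta_l$ on $I_j$. Hence
$\|X_\kappa[\tilde p]\|_{L^2}\le C\eta$, uniformly in $\kappa$.

We now apply (\ref{Hs1}) to the three terms of $X_\kappa[q]-X_\kappa[\tilde p]$.
Using $\beta_\kappa\simeq1$ and Lemma~\ref{lem-glaeser}, we get
\[
\|L_\kappa w\|_{L^2}^2\le CZ_\kappa(q)+C\eta^2+C(1+\kappa^{-6s-2})\|w\|_{H^s}^2.
\]
Multiply by $\kappa^{2s-1}$ and integrate over $\kappa\ge K$, where
$K\ge3\kappa_0$. The left-hand side then controls the $H^s$ norm of the part of
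$w$ with frequencies $|\xi|\ge K$, with a constant independent of $K$. The
remaining frequencies are controlled by (\ref{patch}). Thus
\[
\|w\|_{H^s}^2\le C\Lambda_s(q)+C_K\eta^2+C(K^{2s}+K^{-4s-2})\|w\|_{H^s}^2.
\]
We fix $K$ large enough to absorb the last term. By Lemma~\ref{lem-algebraic},
$\eta^2\le C\Lambda_s+C\Lambda_s^\omega\D_s^2$. In view of (\ref{patch}), we arrive
at
\[
\D_s^2\le C\Lambda_s+C\Lambda_s^\omega\D_s^2.
\]
Since $\omega>0$, this proves the claim for small $\delta_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-neg}]
Let $\delta=\dist_s(q_0)$ be small. Then $\D_s(q_0)\le C\delta<1$, and
$\Lambda_s(q(t))=\Lambda_s(q_0)\le C\delta^2\le\delta_1$ for all $t$. By
Lemma~\ref{lem-neg}, the inequality $\D_s(q(t))\le1$ implies
$\D_s(q(t))\le C\delta\le1/2$. As $\D_s(q(t))$ is continuous in $t$, this bound
holds for all times.
\end{proof}

\section{Proof of orbital stability with the optimal constant}\label{sec:upper}

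Here we establish the upper bounds in Theorem~\ref{main}.

Suppose first that $-1/2<s\le0$, and let $p_j\in\Orb$ realize $d_{j,s}(q)$. By
(\ref{orbitnorms}), $\|p_j-p_{j+1}\|_{C^1}\le C(d_{j,s}+d_{j+1,s})$. Hence
$\|p_j-p_1\|_{C^1}\le C\min(\sqrt N\,\D_s(q),1)$ for all $j$. Summing over the
$2N$ cells, we obtain
\[
\dist_s(q)\le C\D_s(q)+C\min\bigl(N\D_s(q),\sqrt N\bigr).
\]
Together with Propositions~\ref{prop-L2} and \ref{prop-neg}, this gives the upper
bounds for $s\le0$.

Now let $s>0$ and $\delta=\dist_s(q_0)\le1$. By Proposition~\ref{prop-L2}, $q(t)$
is bounded in $L^2_{\rm ul}$, uniformly in $t$ and $N$. The following lemma then
yields
\[
\dist_s(q(t))\le C\delta+C\dist_0(q(t))\le C\min\bigl(N\delta,\sqrt N\bigr),
\]
as required.

\begin{lemma}
Let $s>0$ and $M>0$. There is a conserved quantity $\Lambda_s$ such that
\[
c\|w\|_{H^s}^2-C\|w\|_{L^2}^2\le\Lambda_s(u+w)\le C\|w\|_{H^s}^2
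\]
for all $u\in\Orb$ and $w\in H^s_{\rm per}$ with $\|w\|_{L^2_{\rm ul}}\le M$.
\end{lemma}

\begin{proof}
Fix $\kappa_0=1$ and an integer $n>2s$. Write $Z^\kappa=Z[h_{\kappa,n}]$, and set
$\Lambda_s=\int_K^\infty\kappa^{2s-1}Z^\kappa\dd\kappa$, where $K$ will be chosen
large.

We first show that, for smooth $w$ bounded in $L^2_{\rm ul}$,
\begin{equation}\label{Hn}
Z^\kappa(u+w)\le C\kappa^{-2n}\|w\|_{H^n}^2.
\end{equation}
By (\ref{compare}), it suffices to bound $Z[z^{2n}](u+w)$ by $C\|w\|_{H^n}^2$.
This functional is nonnegative and vanishes at $u$, so its first variation at $u$
is zero. The Taylor remainders of $Y_1$ and $Y_2$ are bounded by (\ref{Ytaylor}).
Those of $H_0,\dots,H_n$ are sums of monomials with smooth bounded coefficients.
Each monomial has $d\ge2$ factors $w$ or $\bar w$, carrying $d'\le2n+2-d$
derivatives in total and at most $n$ on each factor. By the Gagliardo--Nirenberg
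inequality, its integral over $I_j$ is at most
\[
C\|w\|_{H^n(I_j)}^\gamma\|w\|_{L^2(I_j)}^{d-\gamma},\qquad
\gamma=\frac{d'+d/2-1}{n}\le2.
\]
This is at most $C\|w\|_{H^n(I_j)}^2$, and summation over $j$ proves (\ref{Hn}).

For $0<\varepsilon\le1/2$, split $w=w_1+w_2$ by a smooth Fourier cutoff, so that
$w_1$ has frequencies $|\xi|\le2\varepsilon\kappa$ and $w_2$ has frequencies
$|\xi|\ge\varepsilon\kappa$. Both parts are bounded in $L^2_{\rm ul}$ by $CM$. If
$K\ge1/\varepsilon$, then Plancherel's identity gives
\begin{equation}\label{LP}
\begin{aligned}
\int_K^\infty\kappa^{2s-1-2n}\|w_1\|_{H^n}^2\dd\kappa
&\le C\varepsilon^{2n-2s}\|w\|_{H^s}^2,\\
\int_K^\infty\kappa^{2s-1}\|w_2\|_{L^2}^2\dd\kappa
&\le C\varepsilon^{-2s}\|w\|_{H^s}^2.
\end{aligned}
\end{equation}
By Lemma~\ref{lem-glaeser},
$Z^\kappa(u+w)\le2Z^\kappa(u+w_1)+C\|w_2\|_{L^2}^2$. The upper bound follows from
(\ref{Hn}) and (\ref{LP}).

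For the lower bound, write
$h_{\kappa,n}=1+\sum_{l=1}^n\beta^0_l\,l^2\kappa^2/(z^2+l^2\kappa^2)$, where the
$\beta_l^0$ do not depend on $\kappa$. In (\ref{explicit}) we have
$\beta_\infty=1$ and $\beta_{l\kappa}=\beta_l^0+O(\kappa^{-2})$, whereas $\beta_1$
and $\beta_2$ are $O(\kappa^{-2n})$. The operator $1+\sum_l\beta^0_lL_{l\kappa}$
has the symbol $h_{\kappa,n}(\xi/2)$, which is nonnegative and bounded below for
$|\xi|\ge\kappa$.

We expand $Z^\kappa$ at $u+w_1$, using (\ref{Hs2}) with exponent $0$ for the poles
$il\kappa$ and (\ref{Ytaylor}) for the two fixed poles. The constant term is
nonnegative. By Lemma~\ref{lem-glaeser} and (\ref{Hn}), the gradient has $L^2$ norm
at most $C\kappa^{-n}\|w_1\|_{H^n}$. If $w_{\ge\kappa}$ denotes the part of $w$
with frequencies $|\xi|\ge\kappa$, we find for large $\kappa$ that
\[
Z^\kappa(u+w)\ge c\|w_{\ge\kappa}\|_{L^2}^2
-C\kappa^{-n}\|w_1\|_{H^n}\|w_2\|_{L^2}-C\kappa^{-1}\|w_2\|_{L^2}^2.
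\]
Integrating, and using (\ref{LP}) with the Cauchy--Schwarz inequality, we get
\[
\Lambda_s(u+w)\ge\bigl(c-C\varepsilon^{n-2s}-CK^{-1}\varepsilon^{-2s}\bigr)
\|w\|_{H^s}^2-C_K\|w\|_{L^2}^2.
\]
It remains to choose first $\varepsilon$ small and then $K$ large.
\end{proof}

\section{Optimality of the stability bound}\label{sec:lower}

It remains to prove the lower bounds in Theorem~\ref{main}. We do not follow the
NLS flow directly. As in the method of Killip and Vi\c san \cite{KV}, we use a
commuting flow, which here has a finite speed of propagation up to exponentially
small errors. The following consequence of the normal form theory transfers the
result to (\ref{nls}).

\begin{lemma}\label{lem-transfer}
Let $n\ge1$ be an integer. Suppose that $q_0\in H^n_{\rm per}$ and
$q_1\in L^2_{\rm per}$ have the same quasimomentum. Then $q_1\in H^n_{\rm per}$,
and there are smooth NLS solutions that pass arbitrarily close to both $q_0$ and
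$q_1$ in $H^n$.
\end{lemma}

\begin{proof}
Rescale the period to one. We use the following results of \cite{GK}. There are
Birkhoff coordinates $q\mapsto(\zeta_l)_{l\in\Z}$ that map $H^n_{\rm per}$
homeomorphically onto the corresponding weighted $\ell^2$ space, for each integer
$n\ge0$. The actions $\mathcal I_l=|\zeta_l|^2$ are determined by $\Theta$. The
NLS flow rotates $\zeta_l$ with the frequency
$\partial\mathcal H/\partial\mathcal I_l$, where the Hamiltonian is real analytic
in the actions and
\[
\mathcal H=\sum_l(2\pi l)^2\mathcal I_l+2\Bigl(\sum_l\mathcal I_l\Bigr)^2
-\sum_l\mathcal I_l^2+\text{higher-order terms}.
\]
In particular, $q_1\in H^n_{\rm per}$. We approximate $q_0$ and $q_1$ by setting
$\zeta_l=0$ for $|l|>L$.

At the origin, the Jacobian matrix of the remaining $2L+1$ frequencies has the
eigenvalues $-2$ and $8L+2$. Hence no nontrivial integer combination of these
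frequencies is identically zero. By analyticity, they are rationally independent
for a dense set of actions. After an arbitrarily small common change of the
actions, the two approximations thus lie on a torus on which, by Kronecker's
theorem, every orbit is dense.
\end{proof}

Considering $t=0$ shows that $\Phi_s(N,\delta)\ge\delta$. It is therefore enough to
prove the lower bound in (\ref{law}) for $N\ge N_0$, with $N_0$ large, and for all
$\delta>0$.

For small $\varepsilon$, let $p^\varepsilon$ be the cnoidal potential with parameter
$\E+\varepsilon$, rescaled by $q\mapsto\mu_\varepsilon q(\mu_\varepsilon\cdot)$ so
that its period is again $2T_0$. It depends smoothly on $\varepsilon$, and $p^0=p$.
Its polynomial is
\[
P_\varepsilon(z)=z^4-\tfrac12\mu_\varepsilon^2z^2
+\tfrac1{16}\mu_\varepsilon^4(\E+\varepsilon)^2.
\]
The derivative $\partial_\varepsilon P_\varepsilon$ at $\varepsilon=0$ is not the
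zero polynomial. We fix $\kappa\ge1$ such that it does not vanish at $i\kappa$. By
(\ref{Gammaorbit}),
\[
\Gamma_\kappa[p^\varepsilon]=\omega_\varepsilon p^\varepsilon,\qquad
\omega_\varepsilon=\kappa^2|P_\varepsilon(i\kappa)|^{-1/2},\qquad
|\omega_\varepsilon-\omega_0|\simeq|\varepsilon|.
\]

Let $\varphi$ be a smooth $1$-periodic function, equal to $1$ on
$[-\frac18,\frac18]$ and to $0$ on $[\frac38,\frac58]$. For $0<\varepsilon\le1/N$,
we put
\[
q_0=p+\varphi(x/T)(p^\varepsilon-p),\qquad\text{so that}\quad
\dist_s(q_0)\le C_0\varepsilon\sqrt N.
\]
Consider the Hamiltonian flow $q_\tau=i\Gamma_\kappa[q]$ starting from $q_0$. By
(\ref{locality}), this is a locally Lipschitz differential equation in
$L^2_{\rm per}$. It preserves $\Theta$ by (F2), hence it preserves the mass and is
global. It also preserves $\Lambda$. By Proposition~\ref{prop-L2}, $q(\tau)$ is
bounded in $L^2_{\rm ul}$, uniformly in $\tau$ and $N$.

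We compare $q(\tau)$ with the exact solution
$e^{i\omega_\varepsilon\tau}p^\varepsilon$. Let
\[
\rho(\tau)=\sup_{x\in\R}e^{-\vartheta|x|/2}
\bigl|q(x,\tau)-e^{i\omega_\varepsilon\tau}p^\varepsilon(x)\bigr|.
\]
We have $\rho(0)\le C\varepsilon e^{-\vartheta T/16}$. By (\ref{locality}) and
Gronwall's lemma, $\rho(\tau)\le e^{C\tau}\rho(0)$. The same argument applies
around $x=T/2$, with the solution $e^{i\omega_0\tau}p$. At time $\tau=c_1T$, where
$c_1>0$ is a small constant, we obtain
\[
q(x,\tau)=\begin{cases}
e^{i\omega_\varepsilon\tau}p(x)+O(\varepsilon),&|x|\le T/16,\\[1mm]
e^{i\omega_0\tau}p(x)+O(\varepsilon),&|x-T/2|\le T/16.
\end{cases}
\]

If $c_1$ is small enough, the phase difference
$|\omega_\varepsilon-\omega_0|\tau\simeq\varepsilon N$ is at most one. Any
$u\in\Orb$ is then at uniform distance at least $c\varepsilon N$ from one of these
two waves. By (\ref{orbitnorms}), there are at least $cN$ cells on which
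$\|q(\tau)-u\|_{H^{-1}(I_j)}\ge c\varepsilon N-C\varepsilon$. For $N\ge N_0$, this
gives $\dist_{-1}(q(\tau))\ge c\varepsilon N^{3/2}$.

Lemma~\ref{lem-transfer}, with $n\ge s$, provides an NLS solution that starts
within $2C_0\varepsilon\sqrt N$ of $\Orb$ in $H^s$ and reaches a distance at least
$c\varepsilon N^{3/2}/2$. Choosing
$\varepsilon=\min\bigl(\delta/(2C_0\sqrt N),1/N\bigr)$, we conclude that
$\Phi_s(N,\delta)\ge c\min(N\delta,\sqrt N)$. The proof of Theorem~\ref{main} is
complete. \qed

\appendix

\section{Explicit expressions for the cnoidal wave}\label{app}

The material in this appendix is classical, see for instance \cite{BDN}. We record
it in the form used above.

For the polynomials (\ref{polys}), the identity $A^2-A_+A_-=P$ is equivalent to
\begin{equation}\label{constraints}
\alpha_1=0,\qquad\alpha_0=\tfrac12|a|^2-\tfrac14,\qquad\Im(a\bar b)=0,\qquad
(2|a|^2-1)^2-4|b|^2=\E^2.
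\end{equation}
The coefficients of $z^3$ and $z^2$ determine $\alpha_1$ and $\alpha_0$. At a
solution we may assume, after a rotation, that $a$ and $b$ are real. The
differentials of the last two equations are then
\[
b\,\mathrm d\Im a-a\,\mathrm d\Im b\qquad\text{and}\qquad
8a(2a^2-1)\,\mathrm d\Re a-8b\,\mathrm d\Re b.
\]
They are linearly independent because $0<\E<1$. This is the regularity property
used in Lemma~\ref{lem-algebraic}.

The last two equations in (\ref{constraints}) are invariant under the system
\[
a'=b,\qquad b'=(2|a|^2-1)a.
\]
Along its solutions, a direct substitution shows that $(A,A_+,A_-)$ solves
(\ref{gsystem}) with $q=a$. These solutions thus give the trajectories of $V$ on
$\M$. There are two cases.
\begin{itemize}
\item If $2|a|^2\le1-\E$, then $a=e^{i\theta}k\nu\sn(\nu(x+\xi),k)$ belongs to
$\Orb$.
\item If $2|a|^2\ge1+\E$, then $a=e^{i\theta}\nu/\sn(\nu(x+\xi),k)$, whose real
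poles are spaced by $T_0$.
\end{itemize}

For $z\in\C_+$, the bounded solutions of (\ref{gsystem}) are the multiples of
$(g,g_+,g_-)$. Indeed, two further independent solutions are quadratic in $f^+$ and
in $f^-$, and they grow exponentially. For $q\in\Orb$, it follows that
$\sqrt P\,(g,g_+,g_-)=(A,A_+,A_-)$ with $a=q$ and $b=q'$, the sign being fixed by
letting $z\to i\infty$. Since $\sqrt P$ is negative at $i\kappa$, we obtain
\begin{equation}\label{Gammaorbit}
\Gamma_\kappa[q]=\kappa^2|P(i\kappa)|^{-1/2}\,q,\qquad q\in\Orb.
\end{equation}

Finally, (\ref{taylor}) and analytic continuation give
\[
\Theta'(z)=\int_0^Tg\dd x=\frac1{\sqrt{P(z)}}\int_0^TA\dd x.
\]
This is imaginary on $G$, so $\Re\Theta$ is constant on each gap. On $\Sigma$ it is
real, with isolated zeros. As the Floquet discriminant $\cos\Theta$ is real on $\R$,
we must have $\Im\Theta=0$ on $\Sigma$. This proves (\ref{spectrum}).

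\begin{thebibliography}{99}

\bibitem{BDN} N. Bottman, B. Deconinck, and M. Nivala, Elliptic solutions of the
defocusing NLS equation are stable, J. Phys. A {\bf 44} (2011), 285201.

\bibitem{Bour} J. Bourgain, Fourier transform restriction phenomena for certain
lattice subsets and applications to nonlinear evolution equations I, Geom. Funct.
Anal. {\bf 3} (1993), 107--156.

\bibitem{BR} E. Bukieda and B. de Rijk, Nonlinear stability of periodic waves in the
Korteweg--de Vries equation under localized perturbations, arXiv:2607.08401.

\bibitem{DKS} D. Damanik, R. Killip, and B. Simon, Perturbations of orthogonal
polynomials with periodic recursion coefficients, Ann. of Math. {\bf 171} (2010),
1931--2010.

\bibitem{GH} Th. Gallay and M. Haragus, Orbital stability of periodic waves for the
nonlinear Schr\"odinger equation, J. Dynam. Differential Equations {\bf 19} (2007),
825--865.

\bibitem{GP} Th. Gallay and D. Pelinovsky, Orbital stability in the cubic defocusing
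NLS equation: I. Cnoidal periodic waves, J. Differential Equations {\bf 258} (2015),
3607--3638; arXiv:1409.6453.

\bibitem{GK} B. Gr\'ebert and T. Kappeler, {\em The Defocusing NLS Equation and Its
Normal Form}, European Mathematical Society, Z\"urich, 2014.

\bibitem{KS} R. Killip and B. Simon, Sum rules for Jacobi matrices and their
applications to spectral theory, Ann. of Math. {\bf 158} (2003), 253--321.

\bibitem{KV} R. Killip and M. Vi\c san, KdV is well-posed in $H^{-1}$, Ann. of Math.
{\bf 190} (2019), 249--305.

\bibitem{KVZ} R. Killip, M. Vi\c san, and X. Zhang, Low regularity conservation laws
for integrable PDE, Geom. Funct. Anal. {\bf 28} (2018), 1062--1090.

\bibitem{Klaus} F. Klaus, Global well-posedness of defocusing cubic NLS in
$M^{\infty,1}(\R)$, arXiv:2609.29147.

\bibitem{KT} H. Koch and D. Tataru, Conserved energies for the cubic nonlinear
Schr\"odinger equation in one dimension, Duke Math. J. {\bf 167} (2018), 3207--3313.

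\bibitem{KT2} H. Koch and D. Tataru, Multisolitons for the cubic NLS in 1-d and their
stability, Publ. Math. IH\'ES {\bf 140} (2024).

\bibitem{KK} E. Korotyaev and P. Kargaev, Estimates for periodic Zakharov--Shabat
operators, arXiv:0803.2200.

\bibitem{Molnar} J.-C. Molnar, New estimates of the nonlinear Fourier transform for
the defocusing NLS equation, arXiv:1403.1369.

\bibitem{Oh} T. Oh, A remark on norm inflation with general initial data for the
cubic nonlinear Schr\"odinger equations in negative Sobolev spaces, Funkcial. Ekvac.
{\bf 60} (2017), 259--277.

\end{thebibliography}

\end{document}
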